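\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\levi}{\mf{l}}
\newcommand{\cW}{\mc{W}}
\newcommand{\cS}{\mc{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prim}{Prim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
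\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The strong Jantzen conjecture for Whittaker modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eberhardt and Romanov showed that the Jantzen filtration of a standard Whittaker module, formed in the direction $\rho$, has semisimple layers and is compatible with embeddings. We show that every real direction in an explicit maximal cone gives the same filtration, and we compute its layers, for arbitrary infinitesimal character. We then decide the strong form of Jantzen's conjecture. The Jantzen filtration is both the socle and the radical filtration at every regular infinitesimal character, integral or not. At singular infinitesimal character this is false, and standard Whittaker modules need not be rigid. We find all Whittaker characters, and all infinitesimal characters, for which the strong form always holds.
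\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Jantzen's conjectures \cite[\S5.17]{Jantzen}, proved by Beilinson--Bernstein \cite{BB}, make two assertions about Verma modules: embeddings are strict for Jantzen filtrations, and the Jantzen filtration is the socle filtration. Eberhardt--Romanov \cite{ER} constructed a Jantzen filtration on standard Whittaker modules. Their main theorem says that, for the deformation direction $\rho$, embeddings are strict and the layers are semisimple.

Semisimplicity is weaker than Jantzen's second assertion, and it leaves three questions open. Which simple modules occur in which layer? Does the filtration depend on the direction? Is it the socle filtration? This paper answers all three. The answer to the last is yes at regular infinitesimal character and no in general.

\subsection{Whittaker modules}\label{sec:intro-whittaker}
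Let $\g=\bar\n\oplus\h\oplus\n$ be a complex semisimple Lie algebra, with roots $\Sigma\supset\Sigma^+\supset\Pi$ and Weyl group $W$. Write $M(\lambda)$ for the Verma module of highest weight $\lambda-\rho$, and $L(\lambda)$ for its simple quotient.

Fix a character $\eta\colon\n\to\C$. The simple roots on whose root spaces $\eta$ is nonzero form a set $\Pi_\eta$. It determines a root system $\Sigma_\eta$ with Weyl group $W_\eta$, and a standard parabolic subalgebra $\mf p=\levi\oplus\mf u$. Put $\n_\eta=\n\cap\levi$. The \emph{standard Whittaker module} is
\[
M(\lambda,\eta)=U(\g)\otimes_{U(\mf p)}Y,\qquad Y=U(\levi)\otimes_{Z(\levi)\otimes U(\n_\eta)}\C .
\]
Here $\n_\eta$ acts on $\C$ by $\eta$, and $Z(\levi)$ acts as it does on the highest weight vector of $M(\lambda)$. The $\levi$-module $Y$ is simple \cite{Kostant}, and $M(\lambda,\eta)$ has a unique simple quotient $L(\lambda,\eta)$. Both $M(\lambda,\eta)$ and $L(\lambda,\eta)$ determine, and are determined by, the orbit $W_\eta\lambda$ \cite{McDowell,MS}. Their composition multiplicities were found in \cite{MS,Backelin}, and by geometric methods in \cite{Romanov,Zhao}.

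Let $\Sigma_\lambda$ be the set of roots with $\langle\lambda,\alpha^\vee\rangle\in\Z$, and $\Sigma^0_\lambda$ the set with $\langle\lambda,\alpha^\vee\rangle=0$. Define
\begin{align*}
\Sigma(\lambda,\eta)&=\{\alpha\in\Sigma^+\setminus\Sigma_\eta \mid \langle\lambda,\alpha^\vee\rangle\in\Z_{>0}\},\qquad n(\lambda,\eta)=|\Sigma(\lambda,\eta)|,\\
\mc C(\lambda,\eta)&=\{\gamma\in\h^*_\R\mid\langle\gamma,\alpha^\vee\rangle>0\text{ for all }\alpha\in\Sigma(\lambda,\eta)\}.
\end{align*}
The set $\Sigma(\lambda,\eta)$ and the cone $\mc C(\lambda,\eta)$ are $W_\eta$-equivariant in $\lambda$.

Call $\lambda$ \emph{$\eta$-antidominant} if $\langle\lambda,\alpha^\vee\rangle\notin\Z_{>0}$ for all $\alpha\in\Sigma_\eta\cap\Sigma^+$. Every $W_\eta$-orbit contains such a weight. Given one, let $(\cW,\cS)$ be the Coxeter system of $\Sigma_\lambda$, with length function $\ell$ and longest element $w_0$. Let $\lambda_+$ be the dominant element of $\cW\lambda$. Put
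\begin{gather*}
I=\{s_\alpha\in\cS\mid\alpha\in\Sigma_\eta\},\qquad J=\{s\in\cS\mid s\lambda_+=\lambda_+\},\\
X=\{y\in\cW\mid sy<y\text{ for }s\in I,\ ys<y\text{ for }s\in J\}.
\end{gather*}
Then $\lambda=x\lambda_+$ for a unique $x\in X$ (see \S\ref{sec:model}). We normalise the Kazhdan--Lusztig polynomials of $\cW$ as $h_{x,y}=v^{\ell(y)-\ell(x)}P_{x,y}(v^{-2})$.

\subsection{The Jantzen conjectures}
Each $\gamma\in\h^*$ gives a descending Jantzen filtration $M(\lambda,\eta)^i$ (Definition \ref{def:jantzen}). By convention it equals $M(\lambda,\eta)$ for $i\le0$. Our first theorem has no hypothesis on $\lambda$ or $\eta$.

\begin{theorem}\label{thm:A}
Let $M=M(\lambda,\eta)$ and $n=n(\lambda,\eta)$.
\begin{enumerate}[label=(\roman*)]
\item All $\gamma\in\mc C(\lambda,\eta)$ define the same filtration $M^\bullet$, and $M^n\ne0=M^{n+1}$. The cone $\mc C(\lambda,\eta)$ is the connected component of $\rho$ in the set of real directions whose filtration reaches $0$.
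\item The layers of $M^\bullet$ are semisimple. If $\lambda=x\lambda_+$ is $\eta$-antidominant, then
\[
\sum_{i\ge0}[M^i/M^{i+1}]\,v^i=\sum_{y\in X}h_{x,y}(v)\,[L(y\lambda_+,\eta)].
\]
\item A nonzero homomorphism $\iota\colon M(\nu,\eta)\to M$ is injective and unique up to a scalar. It satisfies $\iota^{-1}(M^i)=M(\nu,\eta)^{i-n+n(\nu,\eta)}$ for all $i$.
\item $\sum_{i>0}[M^i]=\sum_{\alpha\in\Sigma(\lambda,\eta)}[M(s_\alpha\lambda,\eta)]$.
\end{enumerate}
\end{theorem}

The cone contains non-regular directions. Among them are those that merely twist $Y$ by a character of $\levi$ which is positive on the coroots of $\mf u$. Some restriction on $\gamma$ is needed: for $\eta=0$, Williamson \cite{Williamson} found regular directions with a non-semisimple layer.

From now on, \emph{the} Jantzen filtration is the one in Theorem \ref{thm:A}. The \emph{strong Jantzen conjecture} for $M$ is the assertion that $M^i=\soc^{n+1-i}M$ for all $i$. Recall that a module is \emph{rigid} if its socle and radical filtrations agree.

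\begin{theorem}\label{thm:B}
If $\lambda$ is regular, then $M=M(\lambda,\eta)$ is rigid of Loewy length $n+1$, and
\[
M^i=\rad^iM=\soc^{n+1-i}M\qquad(0\le i\le n+1).
\]
The same holds whenever each irreducible component of $\Sigma_\lambda$ is contained in, or disjoint from, at least one of the sets $\Sigma_\eta$ and $\Sigma^0_\lambda$.
\end{theorem}

One would like to remove the hypothesis. This cannot be done, and Theorem \ref{thm:B} is sharp in each of the two parameters.

\begin{theorem}\label{thm:C}
\begin{enumerate}[label=(\roman*)]
\item Fix $\eta$. The strong Jantzen conjecture holds for all $M(\lambda,\eta)$ if and only if $\eta$ is zero or nondegenerate on each simple ideal of $\g$.
\item Fix $\lambda$. It holds for all $M(w\lambda,\eta)$, with $w\in W$ and $\eta$ arbitrary, if and only if each irreducible component of $\Sigma_\lambda$ is contained in, or disjoint from, $\Sigma_\lambda^0$.
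\item For $\g=\mf{sl}_4$, there is a standard Whittaker module with four nonzero Jantzen layers and Loewy length three. There is another which is not rigid.
\end{enumerate}
\end{theorem}

Part (iii) shows that discarding zero layers does not rescue the conjecture. We do not classify the individual singular modules, outside Theorem \ref{thm:B}, for which it happens to hold.

\subsection{The approach}
As in the algebraic proof of \cite{ER}, we use Backelin's functor \cite{Backelin} to pass from Verma modules to Whittaker modules. We show that it matches the Jantzen filtrations in every direction, and that every submodule of $M(\lambda,\eta)$ lies in its image. For integral weights the second fact is close to the quotient functor theorems of \cite{AB,CCM}.

Soergel and K\"ubel \cite{SoergelAndersen,Kubel} related Jantzen filtrations to a local hard Lefschetz property of Soergel bimodules. Williamson \cite{Williamson} proved this property, with Hodge--Riemann relations, for strictly dominant directions. Our main technical result, Theorem \ref{thm:HR}, propagates his theorem from the single point $\rho$ to the whole cone, across walls of Weyl chambers. It uses the device of factoring a Lefschetz operator through smaller bimodules, which comes from Elias--Williamson \cite{EW}. Cones of positive directions also occur in the geometric theory: see \cite{BB} for integral directions and \cite[Thm.~3.7]{DV} for real ones. The geometric construction in \cite{ER}, for regular integral $\lambda$, likewise allows a choice of positive integral direction. We use none of these geometric results.

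Theorem \ref{thm:B} comes from the familiar symmetry between the two sides of a Soergel bimodule. It trades degeneracy of $\eta$ for singularity of $\lambda$, and singular Verma modules are rigid by Irving \cite{Irving}. For regular integral $\lambda$, rigidity can also be read off from the equivalence of Mili\v ci\'c--Soergel \cite{MS} with a singular block. For $\eta=0$ and $\gamma=\rho$, Theorem \ref{thm:B} is due to \cite{BB} and, for singular weights, to Xiao \cite{Xiao}.

\subsection{Structure of the paper}
\

\S\ref{sec:whittaker}: We define the filtration and study Backelin's functor.

\S\ref{sec:bimodules}: We extend the local Hodge--Riemann relations to the cone.

\S\ref{sec:proofs}: We describe the submodule lattice of $M(\lambda,\eta)$ and prove Theorems \ref{thm:A} and \ref{thm:B}.

\S\ref{sec:counter}: We prove Theorem \ref{thm:C}.

\section{Whittaker modules}\label{sec:whittaker}

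\subsection{Deformed modules}
Fix $\gamma\in\h^*$ and put $A=\C[[t]]$. Let $M_A(\lambda)$ be the Verma module over $A$ generated by a vector $m_\lambda$ of weight $\lambda-\rho+t\gamma$. Let $\n_\eta$ act on $A$ by $\eta$, let $Z(\levi)$ act on $A$ as it does on $Am_\lambda$, and set
\[
M_A(\lambda,\eta)=U(\g)\otimes_{U(\mf p)}Y_A,\qquad Y_A=U(\levi)\otimes_{Z(\levi)\otimes U(\n_\eta)}A .
\]
These modules are free over $A$, because $U(\levi)$ is free over $Z(\levi)\otimes U(\n_\eta)$ \cite{Kostant}. Modulo $t$ they give $M(\lambda,\eta)$ and $Y$. They depend only on the $W_\eta$-orbit of the \emph{pair} $(\lambda,\gamma)$.

Let $\mf z$ be the centre of $\levi$. The module $M_A(\lambda,\eta)$ is the direct sum of its deformed $\mf z$-weight spaces, and the highest one is $Y_A$. Write $\pr$ for the projection onto the highest one.

\begin{definition}\label{def:jantzen}
For $i\ge0$, put
\[
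M_A(\lambda,\eta)^i=\{m\mid\pr(um)\in t^iY_A\text{ for all }u\in U(\g)\}.
\]
The \emph{Jantzen filtration in the direction $\gamma$} consists of the images $M(\lambda,\eta)^i$ of these submodules in $M(\lambda,\eta)$.
\end{definition}

For $\eta=0$ this is the classical filtration $M(\lambda)^i$.

\begin{remark}
In \cite{ER} the filtration is indexed by $-i$. It is defined by the order of vanishing of a contravariant pairing $M_A(\lambda,\eta)\times M_A(\lambda)\to A$ with value $1$ on the generators. The two definitions agree. Indeed, distinct $\mf z$-weight spaces are orthogonal. The pairing of the highest ones is nondegenerate in the first variable modulo $t$, since $Y$ is simple. So $y\in Y_A$ pairs into $t^iA$ exactly when $y\in t^iY_A$, and contravariance gives the claim.

Since $W_\eta$ moves $\gamma$ along with $\lambda$, the deformation in the direction $\rho$ depends on the choice of $\lambda$ in its orbit. Theorem \ref{thm:A}(i) shows that the filtration does not.
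\end{remark}

\subsection{Backelin's functor}
Let $K$ be a $\g$-module which is the sum of its generalised weight spaces, and let $\overline K$ be their product. Denote by $\Gamma K\subset\overline K$ the submodule of vectors killed by a power of $\ker(\eta\colon U(\n)\to\C)$. The functor $\Gamma$ is left exact. Write $\Gamma^\levi$ for the corresponding functor for $\levi$.

\begin{theorem}[{\cite[\S3, Prop.~6.9]{Backelin}}]\label{thm:backelin}
The functor $\Gamma$ is exact on category $\mc O$, and $\Gamma M(\lambda)\cong M(\lambda,\eta)$ for all $\lambda$. If $\lambda$ is $\eta$-antidominant then $\Gamma L(\lambda)\cong L(\lambda,\eta)$. Otherwise $\Gamma L(\lambda)=0$.
\end{theorem}

An endomorphism of $M(\lambda,\eta)$ preserves the simple generating $\levi$-module $Y$, so it is a scalar. The isomorphism $\Gamma M(\lambda)\cong M(\lambda,\eta)$ is therefore unique up to a scalar. The next proposition is the comparison made in \cite{ER}; we give a proof that covers every direction.

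\begin{proposition}\label{prop:transfer}
If $\lambda$ is $\eta$-antidominant, then $M(\lambda,\eta)^i=\Gamma(M(\lambda)^i)$ for every $\gamma\in\h^*$ and all $i$.
\end{proposition}

\begin{proof}
Write $N=M_A(\lambda)$ and $M_A=M_A(\lambda,\eta)$. A bar denotes the product of the deformed weight spaces. The highest $\mf z$-weight space $N_0$ of $N$ is a deformed Verma module for $\levi$, and it is simple modulo $t$. Its Shapovalov form is thus perfect on each weight space, so $\overline{N_0}\cong\Hom_A(N_0,A)$.

As $N_0$ is free of rank one over $U(\bar\n\cap\levi)\otimes A$, the module $\overline{N_0}$ contains an $\eta$-Whittaker vector with highest component $m_\lambda$. This vector is killed by $\mf u$, and $Z(\levi)$ acts on it as on $m_\lambda$. It therefore defines a map $\phi\colon M_A\to\overline N$.

Modulo $t$, the map $\phi$ is a nonzero map $M(\lambda,\eta)\to\Gamma M(\lambda)$, hence an isomorphism. Since $\overline N$ is torsion free, $\phi^{-1}(t^k\overline N)=t^kM_A$ for all $k$. So $m\in M_A^i$ if and only if $\pr(u\phi(m))\in t^i\overline{N_0}$ for all $u\in U(\g)$. By perfectness, this means that the coefficient of $m_\lambda$ in $u\phi(m)$ lies in $t^iA$ for all $u$. Taking $u$ to be a weight vector, we obtain
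\begin{equation}\label{eq:preimage}
M_A^i=\phi^{-1}\bigl(\overline{N^i}\bigr).
\end{equation}

Now let $K$ be any finite length module with composition factors in $\mc O$. Let $d(K)$ count its composition factors not killed by $\Gamma$. By left exactness, $\Gamma K$ has length at most $d(K)$. Call $K$ \emph{good} if equality holds. If $K$ is good and $K'\subset K$, a comparison of lengths shows that $K'$ and $K/K'$ are good and that $\Gamma K\to\Gamma(K/K')$ is onto.

Take $k=i+1$. The map $\phi$ embeds $M_A/t^kM_A$, which has length $k\,d(M(\lambda))$, in $\Gamma(N/t^kN)$. Hence this embedding is bijective and $N/t^kN$ is good. Its submodule $K=N^i/t^kN$ is then good, and $\Gamma K=M_A^i/t^kM_A$ by \eqref{eq:preimage}. Since $K$ surjects onto $M(\lambda)^i$, reduction modulo $t$ maps $\Gamma K$ onto $\Gamma(M(\lambda)^i)$.
\end{proof}

\subsection{Submodules}
We use the following observation twice. Let $P$ be projective and let $U\subset\Hom(P,K)$ be a subspace stable under $\End P$. If $K'\subset K$ is the sum of the images of the elements of $U$, then
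\begin{equation}\label{eq:trace}
U=\Hom(P,K').
\end{equation}

We also need two standard results. The first is due to Kostant \cite[\S4]{Kostant}. Consider finite length $\levi$-modules on which $\n_\eta-\eta$ acts locally nilpotently. On these, the functor $\Wh$ of Whittaker vectors is exact and takes simple modules to lines. In particular, such a module is generated by its Whittaker vectors. The second is Soergel's Endomorphismensatz \cite[\S2]{Soergel90}. In any block of $\mc O$, the centre of the enveloping algebra surjects onto the endomorphism ring of the antidominant projective.

\begin{proposition}\label{prop:submodules}
Every submodule of $\Gamma M(\lambda)$ equals $\Gamma N$ for some submodule $N\subset M(\lambda)$.
\end{proposition}

\begin{proof}
Let $N'\subset\Gamma M(\lambda)$ be a submodule. Let $N$ be the span of the $\h$-weight components of its elements. Then $N$ is a submodule of $M(\lambda)$ and $N'\subset\Gamma N$. Since $\mf z$ acts semisimply on $\Gamma M(\lambda)$, it suffices to prove $(\Gamma N)_\xi\subset N'_\xi$ for each $\xi\in\mf z^*$.

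The $\levi$-module $K=M(\lambda)_\xi$ lies in category $\mc O$ for $\levi$, and $N'_\xi\subset\Gamma^\levi K$. We claim that $N'_\xi=\Gamma^\levi K'$ for some $\levi$-submodule $K'\subset K$. This suffices, since then $N_\xi\subset K'$ and $(\Gamma N)_\xi\subset\Gamma^\levi K'$.

The weights of $K$ lie in one coset of $\Z\Sigma_\eta$. So, after decomposing under $Z(\levi)$, we may assume that $K$ lies in a single block. On this block $\Wh\circ\Gamma^\levi$ is exact. It sends the antidominant simple module to a line and kills the other simple modules. It is therefore isomorphic to $\Hom(P,-)$, where $P$ is the antidominant projective. The subspace $\Wh(N'_\xi)\subset\Hom(P,K)$ is stable under $Z(\levi)$, hence under $\End P$. By \eqref{eq:trace} it equals $\Wh(\Gamma^\levi K')$ for some $K'\subset K$. Both $N'_\xi$ and $\Gamma^\levi K'$ are generated by their Whittaker vectors, so they coincide.
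\end{proof}

\section{Soergel bimodules}\label{sec:bimodules}

\subsection{Preliminaries}
In this section $\Phi=\Sigma_\lambda$ and $\Phi^+=\Phi\cap\Sigma^+$, with Coxeter system $(\cW,\cS)$. Let $R=S(\h_\R)$ be the ring of polynomial functions on $\h^*_\R$, graded so that $\h_\R$ has degree $2$. Let $R_x$ be the bimodule $R$ with right action $b\cdot r=x(r)b$. Let $B_y$ be the indecomposable self-dual Soergel bimodule of $y\in\cW$. The representation $\h^*_\R$ is the geometric representation of $\cW$ plus a trivial one. The trivial summand only has the effect of extending scalars.

We use the following results of Soergel \cite{Soergel07} and Elias--Williamson \cite{EW}. In graded ranks, $v^k$ records a generator of degree $k$.
\begin{enumerate}[label=(B\arabic*)]
\item $\Hom^\bullet(B_y,B_z)$ is a free left $R$-module of graded rank $\sum_xh_{x,y}h_{x,z}$.
\item $D^y_x:=\Hom^\bullet(B_y,R_x[\ell(x)])$ is free of graded rank $h_{x,y}$. In particular $D^x_x=R\pi_x$, with $\pi_x$ of degree $0$. Every $f\in D^y_x$ factors as $\pi_x\tilde f$ with $\tilde f\in\Hom^\bullet(B_y,B_x)$.
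\item Each $B_y$ carries an intersection form, which is $R$-valued, symmetric, nondegenerate and invariant under both actions. So a morphism $u\colon B_y\to B_z$ has an adjoint $u^*\colon B_z\to B_y$ of the same degree.
\end{enumerate}
Recall that $h_{x,y}=0$ unless $x\le y$. For $x<y$, it involves only powers $v^k$ with $0<k\le\ell(y)-\ell(x)$ and $k\equiv\ell(y)-\ell(x)\pmod 2$.

Define an $R$-valued form on $D_x^y$ by
\[
f\circ\tilde g^{\,*}=(f,g)\,\pi_x .
\]
To see that it is well defined and symmetric, let $Q$ be the localisation of $R$ at the coroots of $\Phi$. Then $Q\otimes_RB_y$ is the orthogonal sum, over $x\in\cW$, of its summands on which $b\cdot r=x(r)b$. The form on the $x$-summand is the \emph{local intersection form} of \cite{Williamson}. The dual of this summand is $Q\otimes_RD^y_x$, which inherits the inverse form $\langle\,,\rangle^\vee$. Let $c$ be the vector in the $x$-summand of $Q\otimes_RB_x$ with $\pi_x(c)=1$. Then $\tilde g^{\,*}(c)$ is $\langle c,c\rangle$ times the vector representing the functional $g$. Hence
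\begin{equation}\label{eq:inverse}
(f,g)=\langle c,c\rangle\,\langle f,g\rangle^\vee .
\end{equation}
It is immediate from the definition that
\begin{equation}\label{eq:adjoint}
(fu,g)=(f,gu^*)\qquad(f\in D^z_x,\ g\in D^y_x,\ u\colon B_y\to B_z).
\end{equation}

Evaluating at $\gamma\in\h^*_\R$ turns $D^y_x$ into a real vector space $H^y_x$ with a symmetric form. Let $F_k\subset H^y_x$ be spanned by the images of the homogeneous elements of degree at most $k$, and put $\Prim_k=F_k\cap F_{k-1}^\perp$. After choosing a homogeneous basis of $D^y_x$, we may regard $H^y_x$ and $F_k$ as fixed and the form as a polynomial function of $\gamma$. For even $m$, write $\epsilon(m)=(-1)^{m/2}$.

\begin{definition}
We say that $\mathrm{HR}(x,y,\gamma)$ holds if the form on $H^y_x$ is nondegenerate on every $F_k$, and is definite of sign $\epsilon(\ell(y)-\ell(x)-k)$ on every nonzero $\Prim_k$.
\end{definition}

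\begin{theorem}[{Williamson \cite[Thms.~1.1, 1.2]{Williamson}}]\label{thm:williamson}
$\mathrm{HR}(x,y,\rho)$ holds for all $x\le y$.
\end{theorem}

Williamson states this for the stalk of $B_y$ at $x$, whose dual is $D_x^y$. Specialised along a strictly dominant direction, the stalk is the orthogonal sum of the submodules generated by its primitive subspaces. The primitive subspace of degree $-j$ is definite of sign $(-1)^{\ell(x)}\epsilon(\ell(y)-j)$. In particular $\langle c,c\rangle$ has sign $(-1)^{\ell(x)}$. Dualising this decomposition, with $j=\ell(x)+k$, and applying \eqref{eq:inverse} gives the statement above.

\subsection{Factoring the Lefschetz operator}
Fix $y\in\cW$, and fix $\xi\in\h_\R$ with $\langle\alpha,\xi\rangle>0$ for all $\alpha\in\Phi^+$. Consider the self-adjoint endomorphism
\[
\Lambda(b)=b\cdot\xi-y(\xi)\,b
\]
of $B_y$, which has degree $2$. For $f\in D^y_x$ we have $f\Lambda=(x\xi-y\xi)f$. So $\Lambda$ acts on $H^y_x$ by the scalar
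\[
\kappa_x(\gamma)=\langle\gamma,x\xi-y\xi\rangle .
\]
If $s_\alpha w>w$ with $\alpha\in\Phi^+$, then $w\xi-s_\alpha w\xi$ is a positive multiple of $\alpha^\vee$. Hence $\kappa_x(\rho)>0$ for $x<y$.

\begin{lemma}\label{lem:factor}
There are morphisms $u_j\colon B_y\to B_{z_j}$ of degree $1$, with $z_j<y$ and $\ell(y)-\ell(z_j)$ odd, and real numbers $a_j$ of sign $\epsilon(\ell(y)-\ell(z_j)-1)$, such that
\[
\Lambda=\sum_ja_j\,u_j^*u_j .
\]
\end{lemma}

\begin{proof}
For $z<y$ let $m_z$ be the coefficient of $v$ in $h_{z,y}$. It vanishes unless $\ell(y)-\ell(z)$ is odd. By (B1) and (B2), the map $u\mapsto\bar u=\pi_zu$ is an isomorphism from $\Hom^1(B_y,B_z)$ to the degree one part of $D^y_z$, and both spaces have dimension $m_z$. By Theorem \ref{thm:williamson}, the form on this space, $F_1=\Prim_1\subset H_z^y$, is definite at $\rho$. Choose a basis $u_{z,1},\dots,u_{z,m_z}$ of $\Hom^1(B_y,B_z)$.

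We claim that the maps $u_{z,p}^*u_{z,q}$ form a basis of a complement to $\h_\R\cdot\id$ in $\End^2(B_y)$. By (B1) their number is correct. Suppose that
\[
r\cdot\id+\sum_{z,p,q}a^z_{pq}\,u_{z,p}^*u_{z,q}=0 .
\]
Composing with $\pi_y$ gives $r=0$, since $D^z_y=0$ for $z<y$. If some matrix $a^z$ is nonzero, take $z$ maximal with this property and compose with $f\in D^y_z$. As $D_z^{z'}=0$ unless $z'\ge z$, we obtain
\[
\sum_{p,q}a^z_{pq}\,(f,\bar u_{z,p})\,\bar u_{z,q}=0 .
\]
Nondegeneracy of the form on $F_1$ at $\rho$ forces $a^z=0$, a contradiction. This proves the claim.

Since $\pi_y\Lambda=0$, the expansion of $\Lambda$ has no term in $\h_\R\cdot\id$. Since $\Lambda^*=\Lambda$, its matrices $a^z$ are symmetric. Diagonalising them gives $\Lambda=\sum_ja_ju_j^*u_j$, where the $u_j$ with $z_j=z$ form a basis of $\Hom^1(B_y,B_z)$. By \eqref{eq:adjoint}, for all $x$ and $\gamma$,
\begin{equation}\label{eq:laplace}
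\kappa_x(\gamma)\,(f,f)=\sum_ja_j\,(fu_j^*,fu_j^*)\qquad(f\in H^y_x).
\end{equation}

We find the signs by descending induction on $z=z_j$. Put $\sigma=\epsilon(\ell(y)-\ell(z)-1)$. Apply \eqref{eq:laplace} with $x=z$, $\gamma=\rho$ and $0\ne f\in\Prim_1$. The left side has sign $\sigma$, and only terms with $z_j\ge z$ contribute to the right side.

If $z_j>z$, then $\ell(z_j)-\ell(z)$ is even, so $F_1=0$ in $H_z^{z_j}$ and $fu_j^*\in\Prim_2$. By induction and Theorem \ref{thm:williamson}, this term is zero or has sign
\[
\epsilon(\ell(y)-\ell(z_j)-1)\,\epsilon(\ell(z_j)-\ell(z)-2)=-\sigma .
\]
If $z_j=z$, then $fu_j^*=(f,\bar u_j)\pi_z$. It follows that
\[
\sigma\sum_{z_j=z}a_j\,(f,\bar u_j)^2>0 .
\]
The functionals $(\,\cdot\,,\bar u_j)$ with $z_j=z$ form a basis of the dual of $\Prim_1$. Hence $\sigma a_j>0$ for each of these $j$.
\end{proof}

\subsection{Hodge--Riemann relations on a cone}
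For $x\in\cW$ define
\[
\mc C_x=\{\gamma\in\h^*_\R\mid\langle\gamma,\alpha^\vee\rangle>0\text{ for all }\alpha\in\Phi^+\text{ with }s_\alpha x>x\}.
\]
This is a convex cone containing $\rho$.

\begin{lemma}\label{lem:nonzero}
If $\gamma\in\mc C_x$ and $y>x$, then $x^{-1}\gamma\ne y^{-1}\gamma$.
\end{lemma}

\begin{proof}
The stabiliser $\cW_\gamma$ is the Weyl group of the system $\Phi_\gamma$ of roots orthogonal to $\gamma$. Put $\Phi_\gamma^+=\Phi_\gamma\cap\Phi^+$. Since $\cW_\gamma$ acts simply transitively on the positive systems of $\Phi_\gamma$, exactly one $w\in\cW_\gamma x$ satisfies $w^{-1}\Phi^+_\gamma\subset-\Phi^+$. Any element of maximal length in the coset has this property. So does $x$, because $\gamma\in\mc C_x$. Thus $x$ is the longest element of $\cW_\gamma x$, and $y\notin\cW_\gamma x$.
\end{proof}

\begin{theorem}\label{thm:HR}
$\mathrm{HR}(x,y,\gamma)$ holds for all $x\le y$ and all $\gamma\in\mc C_x$.
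\end{theorem}

\begin{proof}
Fix $x$ and use induction on $y$. For $y=x$ we have $(\pi_x,\pi_x)=1$. Let $y>x$ and $\gamma\in\mc C_x$. The admissible $\xi$ form an open set, so by Lemma \ref{lem:nonzero} we can choose $\xi$ with $\kappa=\kappa_x(\gamma)\ne0$. Take $u_j$ and $a_j$ as in Lemma \ref{lem:factor}.

We first show that the form is nondegenerate on each $F_k\subset H^y_x$. We may assume $k\equiv\ell(y)-\ell(x)\pmod2$. Let $f\in F_k$ be orthogonal to $F_k$, and put $f_j=fu_j^*\in H^{z_j}_x$. Then $f_j\in F_{k+1}$. By parity, $F_k=F_{k-1}$ in $H_x^{z_j}$. For $g$ in this subspace we have $gu_j\in F_k$, so $(f_j,g)=(f,gu_j)=0$. Thus $f_j\in\Prim_{k+1}$.

By induction, if $f_j\ne0$ then $a_j(f_j,f_j)$ is nonzero of sign
\[
\epsilon(\ell(y)-\ell(z_j)-1)\,\epsilon(\ell(z_j)-\ell(x)-k-1)=-\epsilon(\ell(y)-\ell(x)-k).
\]
This sign does not depend on $j$. But by \eqref{eq:laplace} these numbers sum to $\kappa\,(f,f)=0$. So every $f_j$ vanishes, and
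\[
\kappa f=f\Lambda=\sum_ja_jf_ju_j=0 .
\]
Hence $f=0$.

The form on each $F_k$ is therefore nondegenerate throughout the connected set $\mc C_x$, and its signature is constant there. Since $F_k=F_{k-1}\oplus\Prim_k$ orthogonally, the signature on $\Prim_k$ is constant too. Theorem \ref{thm:williamson} gives its value at $\rho$.
\end{proof}

\section{Proof of the Jantzen conjectures}\label{sec:proofs}

\subsection{Regular Verma modules}
Let $\mu$ be a regular dominant weight with integral root system $\Phi$. Let $\mc R$ be the localisation of $S(\h)$ at $0\in\h^*$. We use the following description of the block of $\mu$ in deformed category $\mc O$; see \cite[\S2]{Soergel90}, \cite[\S\S2--3]{Fiebig} and \cite[\S4]{SoergelAndersen}.

\begin{theorem}[Soergel, Fiebig]\label{thm:V}
The indecomposable projectives $P_{\mc R}(y\mu)$, $y\in\cW$, have Verma flags. There is an $\mc R$-linear functor $\mathbb V$ to $(\mc R,R)$-bimodules, fully faithful on modules with a Verma flag, such that
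\[
\mathbb VP_{\mc R}(y\mu)\cong\mc R\otimes_RB_y,\qquad \mathbb VM_{\mc R}(x\mu)\cong\mc R\otimes_RR_x .
\]
Base change along $\mc R\to A$ or $\mc R\to\C$ preserves these projectives and commutes with $\Hom(P_{\mc R}(y\mu),-)$.
\end{theorem}

Here $\mc R\to A$ is the map $r\mapsto r(t\gamma)$. Put
\[
E=\C\otimes_\R\End^\bullet\Bigl(\bigoplus_yB_y\Bigr),\qquad\Delta_x=\bigoplus_y\C\otimes_RD^y_x,
\]
where $R\to\C$ kills the ideal $R_+$ of positive degree elements. By (B1), the algebra $E$ is non-negatively graded, and $E_0$ is spanned by the idempotents $e_y=\id_{B_y}$. The space $\Delta_x$ is a graded right $E$-module, and $\Delta_xe_y$ has graded dimension $h_{x,y}$. By Theorem \ref{thm:V}, the block $\mc O_\mu$ is equivalent to the category of finite-dimensional right $E/R_+E$-modules. Under this equivalence $M(x\mu)$ corresponds to $\Delta_x$.

\begin{proposition}\label{prop:degree}
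If $\gamma\in\mc C_x$, then $M(x\mu)^i$ corresponds to the part $\Delta_x^{\ge i}$ of degree at least $i$.
\end{proposition}

\begin{proof}
We have $\Hom(P_A(y\mu),M_A(x\mu))=A\otimes_RD^y_x$. For $y=x$ this is generated by the surjection $\pi_x$. A map $f$ has image in $M_A(x\mu)^i$ exactly when its image meets $Am_{x\mu}$ inside $t^iAm_{x\mu}$. Now $am_{x\mu}$ lies in the image of $f$ if and only if $a\pi_x$ factors through $f$, because $P_A(x\mu)$ is projective. So the condition is that $fu\in t^iA\pi_x$ for all $u\colon P_A(x\mu)\to P_A(y\mu)$. By Theorem \ref{thm:V}, (B2) and (B3), it reads
\begin{equation}\label{eq:order}
(f,g)\in t^iA\qquad\text{for all }g\in D^y_x .
\end{equation}

Choose a basis $b_p$ of $D^y_x$ with $b_p$ homogeneous of degree $d_p$. Over $A$ we have $(b_p,b_q)=t^{(d_p+d_q)/2}G_{pq}$, where $G$ is the Gram matrix at $\gamma$. By Theorem \ref{thm:HR}, the form is nondegenerate on every $F_k$. The Gram--Schmidt process therefore gives a basis
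\[
b'_p=b_p+\sum_{d_q<d_p}c_{pq}\,t^{(d_p-d_q)/2}\,b_q\qquad(c_{pq}\in\R)
\]
with block diagonal Gram matrix. The block of degree $k$ is $t^k$ times an invertible real matrix. The solutions of \eqref{eq:order} thus form the module $\bigoplus_pt^{\max(0,i-d_p)}Ab'_p$. Its image modulo $t$ is $\Delta_x^{\ge i}e_y$. Since $P_A(y\mu)$ is projective, this image is also $\Hom(P(y\mu),M(x\mu)^i)$.
\end{proof}

\subsection{The submodule lattice of a standard Whittaker module}\label{sec:model}
Let $\lambda$ be $\eta$-antidominant, with the notation of \S\ref{sec:intro-whittaker}. The roots $\Phi\cap\Sigma_\eta$ form the standard parabolic subsystem of $\Phi$ attached to $I$. Suppose that $y$ is longest in its coset modulo the stabiliser $\cW_J$ of $\lambda_+$. Then for $\alpha\in\Phi^+$,
\[
\langle y\lambda_+,\alpha^\vee\rangle>0\iff y^{-1}\alpha\in\Phi^+\iff s_\alpha y>y .
\]
So $y\mapsto y\lambda_+$ is a bijection from $X$ to the set of $\eta$-antidominant weights in $\cW\lambda$. Moreover, for $y\in X$,
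\begin{equation}\label{eq:cone}
\mc C(y\lambda_+,\eta)=\mc C_y,\qquad n(y\lambda_+,\eta)=\ell(w_0)-\ell(y).
\end{equation}
The modules $L(y\lambda_+,\eta)$, $y\in X$, are pairwise non-isomorphic. Indeed, two $W_\eta$-conjugate weights in $\cW\lambda$ differ by an element of $\Z\Sigma_\eta$. They are thus conjugate under the integral Weyl group of $\levi$, and such an orbit has only one $\eta$-antidominant element.

Put $\mu=\lambda_++\rho$. Let $T\colon\mc O_\mu\to\mc O_{\lambda_+}$ be the translation functor, and set $\Theta=\Gamma\circ T$.

\begin{proposition}\label{prop:theta}
Let $x\in X$.
\begin{enumerate}[label=(\roman*)]
\item The functor $\Theta$ is exact and $\Theta M(x\mu)\cong M(x\lambda_+,\eta)$. The module $\Theta L(y\mu)$ is $L(y\lambda_+,\eta)$ for $y\in X$, and is zero otherwise.
\item For every direction $\gamma\in\h^*$, we have $\Theta(M(x\mu)^i)=M(x\lambda_+,\eta)^i$.
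\item Every submodule of $\Theta M(x\mu)$ equals $\Theta N$ for some $N\subset M(x\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The functor $T$ is exact and sends $M(y\mu)$ to $M(y\lambda_+)$. It sends $L(y\mu)$ to $L(y\lambda_+)$ if $y$ is longest in $y\cW_J$, and to zero otherwise \cite[\S\S7.6, 7.9]{Humphreys}. Now apply Theorem \ref{thm:backelin}.

(ii) By Proposition \ref{prop:transfer}, it suffices to treat $T$; for $\gamma=\rho$ this case is in \cite[\S3]{Xiao}. We have $M_A(x\mu)^i=\psi^{-1}(t^iM^\vee_A(x\mu))$, where $\psi$ generates the free rank one $A$-module of maps to the deformed dual Verma module. Deformed translation is exact and $A$-linear, and takes $M_A(x\mu)$ and its dual to $M_A(x\lambda_+)$ and its dual \cite[\S4]{SoergelAndersen}. Modulo $t$, the image of $T\psi$ is $TL(x\mu)\ne0$. So $T\psi$ is again a generator, and $T$ matches the filtrations.

(iii) By Proposition \ref{prop:submodules}, it again suffices to treat $T$. Let $T'$ be its adjoint and $P$ a projective generator of $\mc O_{\lambda_+}$. Let $C$ be the coinvariant algebra of $\cW$, and $C^J$ its $\cW_J$-invariants. We use the undeformed functor $\mathbb V$ of \cite[\S2]{Soergel90}. It is fully faithful on projectives, the centre $Z(\g)$ surjects onto $C$, and $\mathbb VT'\cong C\otimes_{C^J}\mathbb V$. Since $C$ is free over $C^J$, we get
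\[
\End(T'P)=C\otimes_{C^J}\End(P).
\]
A submodule $N'\subset TM(x\mu)$ gives a subspace
\[
\Hom(P,N')\subset\Hom(P,TM(x\mu))=\Hom(T'P,M(x\mu))
\]
which is stable under $\End P$. As $Z(\g)$ acts on $M(x\mu)$ by scalars, it is stable under $\End(T'P)$. By \eqref{eq:trace} it equals $\Hom(T'P,N)=\Hom(P,TN)$ for some $N\subset M(x\mu)$. Hence $N'=TN$.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $e=\sum_{y\in X}e_y$. The rule $\Theta N\mapsto Ne$, for $N\subset\Delta_x$, is an isomorphism from the submodule lattice of $M(x\lambda_+,\eta)$ to the lattice of $eEe$-submodules of $\Delta_xe$.
\end{corollary}

\begin{proof}
Every element of either lattice comes from some $N$, by Proposition \ref{prop:theta}(iii) and \eqref{eq:trace}. The inclusions $\Theta N_1\subset\Theta N_2$ and $N_1e\subset N_2e$ are equivalent. Both say that $(N_1+N_2)/N_2$ has no composition factor indexed by $X$.
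\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Acting by $W_\eta$ on the pair $(\lambda,\gamma)$ does not change the filtration. So we may assume that $\lambda=x\lambda_+$ is $\eta$-antidominant. For $\gamma\in\mc C(\lambda,\eta)=\mc C_x$, Propositions \ref{prop:degree} and \ref{prop:theta} give
\begin{equation}\label{eq:main}
M^i=\Theta(\Delta_x^{\ge i}).
\end{equation}

(i) The right side of \eqref{eq:main} does not depend on $\gamma$. We have $w_0\in X$ and $h_{x,w_0}=v^n$, and every $h_{x,y}$ has degree at most $n$. Hence $M^n\ne0=M^{n+1}$.

Now suppose that $\langle\gamma,\alpha^\vee\rangle=0$ for some $\alpha\in\Sigma(\lambda,\eta)$. By Shapovalov's determinant formula \cite[\S5.8]{Humphreys}, the form on $M_A(\lambda)$ has a nonzero radical. This radical has nonzero image modulo $t$. So every $M(\lambda)^i$ is nonzero and contains the socle $L(w_0\lambda_+)$. By Proposition \ref{prop:transfer}, every $M^i$ is then nonzero. Thus a direction whose filtration reaches $0$ avoids the hyperplanes orthogonal to $\Sigma(\lambda,\eta)$. The cone $\mc C(\lambda,\eta)$ is the connected component of their complement which contains $\rho$.

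(ii) The ideal $E_{>0}$ kills each layer of $\Delta_x^{\ge\bullet}$, so these layers are semisimple. Their multiplicities are the coefficients of the $h_{x,y}$. Apply \eqref{eq:main} and Proposition \ref{prop:theta}(i).

(iii) If $\iota\ne0$, then $L(\nu,\eta)$ is a composition factor of $M$. So we may assume that $\nu=y\lambda_+$ with $y\in X$ and $y\ge x$. Put $L_0=L(w_0\lambda_+,\eta)$. By Proposition \ref{prop:theta}(iii), both $M$ and $M(\nu,\eta)$ have simple socle $L_0$. By (ii), it occurs once in each. The image of $\iota$ contains $L_0$, so the kernel does not, and $\iota$ is injective. Restriction to the socle now shows that $\iota$ is unique up to a scalar.

Hence $\iota$ is obtained by applying $\Theta$ to an embedding of Verma modules $\Delta_y\hookrightarrow\Delta_x$. The space $\Hom_E(\Delta_y,\Delta_x)$ is graded and one-dimensional, so this embedding is homogeneous. It takes the line $\Delta_ye_{w_0}$, of degree $n(\nu,\eta)$, to the line $\Delta_xe_{w_0}$, of degree $n$. Its degree is therefore $n-n(\nu,\eta)$. The claim follows from \eqref{eq:main} and the exactness of $\Theta$.

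(iv) Take $\gamma=\rho$ and apply $\Gamma$ to Jantzen's sum formula for $M(\lambda)$ \cite[\S5.3]{Humphreys}, using Theorem \ref{thm:backelin} and Proposition \ref{prop:transfer}. \qed

\subsection{Proof of Theorem \ref{thm:B}}
We use Irving's theorem that every Verma module $M(\nu)$ is rigid of Loewy length $n(\nu,0)+1$ (\cite[Thm.~1.4.2]{Irving}; see also \cite[\S4]{Xiao}).

Assume that $\lambda=x\lambda_+$ is $\eta$-antidominant. The lattice in Corollary \ref{cor:lattice} depends only on $(\cW,\cS)$, $X$ and $x$. By hypothesis, for each irreducible component $\cS'$ of $\cS$, one of the sets $I\cap\cS'$ and $J\cap\cS'$ is empty or equal to $\cS'$. We change $I$ and $J$ on one component at a time so as to make $I$ empty.

If $\cS'\subset I$ or $\cS'\subset J$, then the $\cS'$-component of every $y\in X$ is the longest element. We may replace $(I\cap\cS',J\cap\cS')$ by $(\emptyset,\cS')$ without changing $X$.

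Suppose that $J\cap\cS'=\emptyset$. Let $R'\subset R$ be the tensor factor generated by the coroots of this component. Let $y\mapsto y'$ be the map which inverts the $\cS'$-component of $y$. Exchanging the left and right actions of $R'$ is an autoequivalence of graded bimodules. It sends $B_y$ to $B_{y'}$ and $R_x$ to $R_{x'}$. So it induces an automorphism of $E$ with $e_y\mapsto e_{y'}$. Since $R_+D^y_x=D^y_xR_+$, it also induces a compatible isomorphism $\Delta_x\cong\Delta_{x'}$. The lattice is therefore unchanged if we replace $x$ by $x'$ and exchange $I\cap\cS'$ with $J\cap\cS'$.

We arrive at data $(\emptyset,J'',x'')$ with $\ell(x'')=\ell(x)$. Take a semisimple Lie algebra with root system $\Phi$, and a dominant integral weight $\nu$ with stabiliser $\cW_{J''}$. By Corollary \ref{cor:lattice} with $\eta=0$, the submodule lattice of $M$ is isomorphic to that of the Verma module $M(x''\nu)$. The socle and radical filtrations are determined by this lattice. So $M$ is rigid of Loewy length $n+1$, by \eqref{eq:cone}. Finally, Theorem \ref{thm:A} gives $\rad^iM\subset M^i\subset\soc^{n+1-i}M$, and the outer terms are equal. \qed

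\section{Singular counterexamples}\label{sec:counter}

\subsection{A zero layer}

\begin{lemma}\label{lem:gap}
Let $\lambda_-$ be antidominant. Let $\alpha,\beta$ be adjacent simple roots of $\Sigma_{\lambda_-}\cap\Sigma^+$ with
\[
\alpha\in\Sigma_\eta\setminus\Sigma^0_{\lambda_-},\qquad\beta\in\Sigma^0_{\lambda_-}\setminus\Sigma_\eta .
\]
Then $M=M(s_\beta s_\alpha\lambda_-,\eta)$ has $M^1=M^2\ne0$. In particular, the strong Jantzen conjecture fails for $M$.
\end{lemma}

\begin{proof}
For $\lambda=s_\beta s_\alpha\lambda_-$ we have $\Sigma(\lambda,\eta)=\{\beta,s_\beta\alpha\}$. The reflections in these two roots take $\lambda$ to $s_\alpha\lambda_-$ and to $\lambda_-$. Both weights lie in $W_\eta\lambda_-$. The module $M(\lambda_-,\eta)$ is simple, since $n(\lambda_-,\eta)=0$. Theorem \ref{thm:A} gives $M^2\ne0=M^3$ and $[M^1]+[M^2]=2[M(\lambda_-,\eta)]$. Hence $M^1=M^2$.
\end{proof}

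\begin{proof}[Proof of Theorem \ref{thm:C}(i) and (ii)]
In both parts, the stated condition is sufficient by Theorem \ref{thm:B}.

If the condition in (i) fails, there are adjacent roots $\alpha\in\Pi_\eta$ and $\beta\in\Pi\setminus\Pi_\eta$. Apply Lemma \ref{lem:gap} to an antidominant integral weight whose only singular simple root is $\beta$.

If the condition in (ii) fails, choose an antidominant $\lambda_-\in W\lambda$. There are adjacent simple integral roots $\alpha\notin\Sigma^0_{\lambda_-}$ and $\beta\in\Sigma^0_{\lambda_-}$. The dominant chamber of $\Sigma_{\lambda_-}$ has a wall orthogonal to $\alpha$. So it contains a Weyl chamber of $\Sigma$ with a wall orthogonal to $\alpha$. Conjugate by the element of $W$ which makes this chamber dominant. Then $\lambda_-$ remains antidominant and $\alpha$ lies in $\Pi$. Apply Lemma \ref{lem:gap} with $\Pi_\eta=\{\alpha\}$.
\end{proof}

\subsection{A filtration which is too long}
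Let $\g=\mf{sl}_4$, and write weights as quadruples modulo $(1,1,1,1)$. Take $\Pi_\eta=\{\alpha_2\}$. We abbreviate $M((a,b,c,d),\eta)$ to $M_{abcd}$, and similarly for simple modules.

By Theorem \ref{thm:A}, the module $M_{0012}$ is simple, and $M_{0021}$ and $M_{1002}$ both have length two with socle $M_{0012}$. For $M=M_{2001}$ we have $n=3$, and
\[
\sum_{i>0}[M^i]=[M_{1002}]+2[M_{0021}]=[L_{1002}]+2[L_{0021}]+3[L_{0012}].
\]
The three smaller standard modules embed in $M$, by Verma's theorem and Theorem \ref{thm:backelin}. By Theorem \ref{thm:A}(iii), their simple quotients $L_{1002}$, $L_{0021}$, $L_{0012}$ occur in layers $1$, $2$, $3$ respectively. This exhausts the sum formula, so $M$ has four simple Jantzen layers. However, $\rad M=M_{1002}+M_{0021}$ has Loewy length two. So $M$ has Loewy length three. This proves the first claim of Theorem \ref{thm:C}(iii).

\subsection{A module which is not rigid}
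Keep $\g=\mf{sl}_4$, and now take $\Pi_\eta=\{\alpha_1\}$.

\begin{proposition}
The module $M((2,2,1,0),\eta)$ is not rigid.
\end{proposition}

\begin{proof}
Here $\lambda_+=(2,2,1,0)$ and $I=J=\{s_1\}$. The set $X$ consists of $w_0$ and
\[
a=s_1,\quad b=s_1s_3,\quad c=s_1s_2s_1,\quad d=s_1s_2s_3s_1,\quad d'=s_1s_3s_2s_1,\quad u=s_1s_2s_3s_2s_1 .
\]
Write $M_y=M(y\lambda_+,\eta)$, so the module in question is $M_a$. In $S_4$ we have $P_{x,y}=1$ for $x\le y$, with two families of exceptions. Namely, $P_{x,y}=1+q$ when $y=s_2s_1s_3s_2$ and $x\le s_2$, and when $y=u$ and $x\le b$. Theorem \ref{thm:A}(ii) gives the following Jantzen layers.
\[
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\\hline
M_a&a&b&c,\,u&d,\,d'&u&w_0\\
M_b&b&u&d,\,d'&u&w_0&
\end{array}
\]

We claim that $M_b$ has Loewy length five. Let $f$ span the degree one part of $\Delta_be_u$. The degree filtration of $\Delta_b$ is its socle filtration, by Proposition \ref{prop:degree} and Theorem \ref{thm:B}. If $fE_1=0$, then $fE$ is concentrated in degrees $1$, $3$ and $4$. It then lies in $\soc^3\Delta_b=\Delta_b^{\ge2}$, which is false. So $fE_1e_z\ne0$ for some $z$.

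The polynomial $h_{b,z}$ must contain $v^2$, which forces $\ell(z)=4$. By (B1), $z$ is comparable with $u$. Hence $z$ is one of $d$, $d'$, $\sigma d$, $\sigma d'$, where $\sigma$ is the diagram automorphism. As $\sigma$ fixes $b$ and $u$, it acts compatibly on $E$ and $\Delta_b$ and preserves the line $\C f$. So we may assume that $z\in\{d,d'\}$.

The space $\Delta_be_z$ is a line, spanned by the generator of the Verma submodule $\Delta_z$. We therefore have a chain of nonzero $eEe$-modules
\[
\Delta_be\supsetneq fEe\supsetneq\Delta_ze\supsetneq\Delta_ue\supsetneq\Delta_{w_0}e .
\]
Each has a unique maximal submodule, so each lies in the radical of the one before. By Corollary \ref{cor:lattice}, $M_b$ has Loewy length at least five. The table gives the opposite inequality, and the claim follows.

Since $M_b\subset\rad M_a$, the module $M_a$ has Loewy length six. If it were rigid, its Jantzen filtration, which has six semisimple layers, would be its radical filtration. But by the table, $M_a/M_b$ has length two, so $\rad^2M_a\subset M_b$. The simple module indexed by $c$ occurs in $M_a^2$ and not in $M_b$. Hence $M_a^2\ne\rad^2M_a$.
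\end{proof}

This completes the proof of Theorem \ref{thm:C}.

\end{document}
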